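\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ef}{\mathbb{F}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strongly Regular Graphs and Equiangular Tight Frames\\ beyond the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we use amorphic association schemes of negative Latin square type, formed by the level sets of a homogeneous function, to pass the square-root barrier in two problems. We obtain real equiangular tight frames of $N$ vectors in dimension $N/2$ which have the restricted isometry property for sparsity $N^{5/8-o(1)}$. We also obtain strongly regular graphs on $v$ vertices in which every clique and every coclique has size $\exp(O(\sqrt{\log v\log\log v}))$. Both results are unconditional. The graphs are random fusions of the schemes.
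\end{abstract}

\section{Introduction}

Equiangular tight frames are optimal packings of lines, and they have long been candidates for good matrices in compressed sensing. Precisely, a real $M\times N$ matrix $\Phi$ is an \textit{equiangular tight frame} (ETF) if its columns are unit vectors, the inner products of distinct columns have the same absolute value, and $\Phi\Phi^T=(N/M)I$. The matrix $\Phi$ has the \textit{$(K,\delta)$-restricted isometry property} (RIP) if
$$\bigl|\,\|\Phi x\|^2-\|x\|^2\bigr|\le\delta\|x\|^2$$
for every $x\in\mathbb{R}^N$ with at most $K$ non-zero entries. By Gershgorin's theorem, every ETF has this property for $K\le\delta\sqrt M$. The difficulty of proving it for $K=M^{1/2+c}$ is known as the \textit{square-root bottleneck}.

It is shown in \cite{steiner,kirkman} that Steiner and Kirkman ETFs cannot pass the bottleneck. The explicit matrices of \cite{bdfkk} pass it by a very small power, but they are not equiangular. Bandeira, Fickus, Mixon and Wong \cite{road} studied whether ETFs can pass it, and conjectured that the Paley ETFs do. This was proved in \cite{conditional} under an open conjecture on character sums. To the best of our knowledge, it has remained open whether \textit{any} infinite family of ETFs with $N\ge 2M$, explicit or not, passes the bottleneck.

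There is a parallel problem for strongly regular graphs. Real ETFs with $N=2M$ correspond to conference graphs on $v=N-1$ vertices. The eigenvalues of such a graph bound its cliques and cocliques by $\sqrt v$. For Paley graphs of prime order the true size is believed to be polylogarithmic, but the bound of Hanson and Petridis \cite{hp} gains only a constant factor. One may therefore ask whether there are strongly regular graphs whose cliques and cocliques all have size $v^{o(1)}$, or even $v^{1/2-c}$. The usual random construction of Ramsey graphs does not help, since it does not give strongly regular graphs.

In this paper, we answer both questions affirmatively. Our starting point is the idea of Chee, Tan and Zhang \cite{ctz}, who group the level sets of a homogeneous weakly regular bent function into an amorphic association scheme. The scheme is of negative Latin square type when the Walsh coefficients have negative sign. Their scheme has three classes. We use the norm from $\ef_{q^{2t}}$ to $\ef_{q^2}$, which for $t=2$ is a vectorial bent function of this kind. It gives a scheme with $q+1$ classes, known from uniform cyclotomy \cite{bmw,bwx}. Any half of the classes is a conference graph, so we are free to choose the half at random. We show that with high probability:
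\begin{itemize}
\item[(1)] when $t\ge2$ is a fixed power of $2$, the clique and coclique numbers are both $v^{1/(2t)+o(1)}$, and when $t$ grows suitably they are at most $\exp(O(\sqrt{\log v\log\log v}))$ (Theorem \ref{ramsey});
\item[(2)] when $t=2$, the associated ETF has the $(K,\delta)$-RIP for $K=10^{-8}\delta^4v^{5/8}/(\log v)^{10}$ (Theorem \ref{rip}).
\end{itemize}
The negative sign is essential. It makes the positive restricted eigenvalue of each class small, while the corresponding schemes of Latin square type have cliques of size $\sqrt v$ in every class.

The paper is organized as follows. Section 2 collects the definitions and the known results that we use. In Section 3, we define the graphs and prove the theorems. In Section 4, we compare the results and the methods with earlier work.

\section{Preliminaries}

A $k$-regular graph on $v$ vertices is a $(v,k,\lambda,\mu)$ \textit{strongly regular graph} (SRG) if two distinct vertices have $\lambda$ or $\mu$ common neighbours according as they are adjacent or not. It is of \textit{negative Latin square type} if its parameters are $(n^2,r(n+1),r^2+3r-n,r^2+r)$. Its restricted eigenvalues are then $r$ and $r-n$. An association scheme is \textit{amorphic} if every merging of its classes is again an association scheme. A partition of the complete graph into SRGs of negative Latin square type is such a scheme \cite{dam}.

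A \textit{conference graph} is an SRG with parameters $(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4)$. Given a graph, let $S$ be the matrix with entries $1$ on edges, $-1$ on non-edges and $0$ on the diagonal. The graph is a conference graph if and only if $S\one=0$ and $S^2=vI-J$, where $\one$ and $J$ are the all-one vector and matrix. In this case
\begin{equation}\label{conf}
C=\begin{pmatrix}0&\one^T\\ \one&S\end{pmatrix}
\end{equation}
has trace $0$ and satisfies $C^2=vI$. Hence $I+C/\sqrt v$ has eigenvalues $0$ and $2$ with equal multiplicities, and so
\begin{equation}\label{gram}
I+C/\sqrt v=\Phi^T\Phi
\end{equation}
for an ETF $\Phi$ of size $\frac{v+1}2\times(v+1)$. We call $\Phi$ the ETF of the graph.

For a finite field $F$ of characteristic $p$ and $b\in F$, let $\chi_b(x)=\zeta_p^{\tr(bx)}$, where $\tr$ is the absolute trace. We need the following case of uniform cyclotomy.

\begin{result}[\cite{bmw,bwx}]\label{periods}
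Let $q$ be an odd prime power, $t$ an even positive integer and $\gamma$ a primitive element of $\ef_{q^{2t}}$. Put $D_i=\gamma^i\langle\gamma^{q+1}\rangle$ for $0\le i\le q$. Then for $b\ne0$,
$$\chi_b(D_i)=\begin{cases}\frac{q^t-1}{q+1}-q^t&\mbox{if } b\gamma^i\in D_0,\\[1ex] \frac{q^t-1}{q+1}&\mbox{otherwise.}\end{cases}$$
\end{result}

Next we recall a form of B\'ezout's theorem. Varieties are affine and are taken over an algebraically closed field. We refer to \cite{stichtenoth} for places and divisors of curves.

\begin{result}[\cite{heintz}]\label{bezout}
Let $V$ be an irreducible variety of dimension $r$, and let $H$ be a hypersurface of degree at most $e$ which does not contain $V$. Then the irreducible components of $V\cap H$ have dimension $r-1$, and their degrees sum to at most $e\deg V$. Consequently, the degrees of the components of the common zero set of $k$ polynomials of degree at most $e$ sum to at most $e^k$.
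\end{result}

We conclude this section with the inequalities of Hoeffding, Bernstein and Chernoff. All logarithms without a subscript are natural, and $\|\cdot\|$ is the Euclidean norm.

\begin{result}[\cite{blm}]\label{tails}
Let $u>0$.

$(1)$ If $\sigma_1,\ldots,\sigma_k$ are independent uniform signs and $c\in\mathbb{R}^k$, then $|\sum_j c_j\sigma_j|>u\|c\|$ with probability at most $2\exp(-u^2/2)$.

$(2)$ Let $U$ be the average of $m$ independent copies of a random variable with values in $[0,\beta]$ and variance at most $\sigma^2$. Then
$$\Pr(|U-\mathbb{E}U|>u)\le 2\min\left\{\exp\Bigl(-\frac{2mu^2}{\beta^2}\Bigr),\ \exp\Bigl(-\frac{mu^2}{2\sigma^2+2\beta u/3}\Bigr)\right\}.$$

$(3)$ If $U$ is binomial and $u\ge6\,\mathbb{E}U$, then $\Pr(U\ge u)\le2^{-u}$.
\end{result}

\section{The construction}

First we fix the notation used throughout this section. Let $q$ be an odd prime power and let $t\ge2$ be a power of $2$. Put
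$$F=\ef_{q^{2t}},\qquad n=q^t,\qquad v=n^2,\qquad d=q+1,\qquad L=\log v.$$
Let $f:F\rightarrow\ef_{q^2}$ be the norm $f(x)=x^{1+q^2+\cdots+q^{2t-2}}$. Since $f(x)^{q-1}=x^{(v-1)/d}$, the sets in Result \ref{periods} are
\begin{equation}\label{level}
D_i=\{x\in F^*\mid f(x)^q=\omega_if(x)\},\qquad \omega_i=\gamma^{i(v-1)/d},\quad 0\le i\le q.
\end{equation}
Thus each $D_i$ is a union of level sets of $f$. It is invariant under multiplication by $\ef_q^*$, and in particular $D_i=-D_i$. When $t=2$, the non-zero components of $f$ are elliptic quadratic forms, which satisfy Condition A of \cite{ctz} with negative sign.

We say that a pair $(a,b)\in F\times F$ has \textit{colour} $i$ if $b-a\in D_i$. The pairs $(a,a)$ have no colour. Let $A_i$ be the adjacency matrix of colour $i$, and let $E_i$ be the orthogonal projection onto the span of the characters $\chi_b$ with $b\gamma^i\in D_0$. The $E_i$ are real and mutually orthogonal, and their sum is $E=I-J/v$. By Result \ref{periods},
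\begin{equation}\label{Bi}
B_i:=A_i-\frac{J-I}d=n\Bigl(\frac Ed-E_i\Bigr).
\end{equation}

Now choose $\eps_0,\eps_2,\ldots,\eps_{q-1}\in\{\pm1\}$ independently and uniformly, and put $\eps_{2j+1}=-\eps_{2j}$. Let $\Gamma_\eps$ be the Cayley graph on $F$ generated by the union of the $D_i$ with $\eps_i=1$. Since $\sum_i\eps_i=0$, its matrix is
$$S=\sum_i\eps_iA_i=\sum_i\eps_iB_i=-n\sum_i\eps_iE_i.$$
Hence $S\one=0$ and $S^2=vI-J$, so $\Gamma_\eps$ is a conference graph for every choice of $\eps$. For $X,Y\subseteq F$ we write $S(X,Y)=\one_X^TS\one_Y$.

There are only $2^{d/2}$ choices of $\eps$, which is far too few for a union bound over all large sets $X,Y$. We will use a union bound over short samples instead. A \textit{sample of length $m$} is a pair of sequences $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$ in $F$. Its \textit{frequency vector} $w\in\mathbb{R}^d$ is given by
$$w_i=m^{-2}\,|\{(j,k): (a_j,b_k)\mbox{ has colour }i\}|,$$
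and we put $\overline w=w-\frac1d\one$. For $\tau>0$ and $u\in\mathbb{R}$, define
$$[u]_\tau=\max\{-\tau,\min\{\tau,u\}\},\qquad \varphi_\tau(u)=[u]_{2\tau}-[u]_\tau.$$
The function $\varphi_\tau$ is $1$-Lipschitz, vanishes on $[-\tau,\tau]$, and satisfies $|\varphi_\tau(u)|\le\min\{\tau,|u|\}$. We apply it to vectors coordinatewise.

\medskip
\noindent\textbf{Condition R:} For every $m\ge1$ and every sample of length $m$, the inequality
$$|\langle\eps,y\rangle|\le4\sqrt{mL}\,\|y\|$$
holds for $y=w$, and for $y=\varphi_\tau(\overline w)$ whenever $\tau\in[1/v,1]$ is an integral power of $2$.

\begin{lemma}\label{random}
Condition R holds with probability at least $1-4/v$.
\end{lemma}
\begin{proof}
For fixed $y$ we have $\langle\eps,y\rangle=\sum_j\eps_{2j}(y_{2j}-y_{2j+1})$ and $\sum_j(y_{2j}-y_{2j+1})^2\le2\|y\|^2$. By Result \ref{tails}(1), the inequality fails for $y$ with probability at most $2v^{-4m}$. There are $v^{2m}$ samples of length $m$, and each gives at most $v$ vectors $y$. The result follows from $\sum_{m\ge1}2v^{1-2m}\le4/v$.
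\end{proof}

To bound cliques, we show that no colour is frequent between two large sets, even if the colour is allowed to depend on the vertex in the first set. Let $\overline F$ be the algebraic closure of $F$. For $a\in F$ and $\omega\in\overline F^*$, let $H(a,\omega)\subset\overline F^{2t}$ be the hypersurface of degree $t$ given by
$$\prod_{j\ \mathrm{odd}}(z_j-a^{q^j})=\omega\prod_{j\ \mathrm{even}}(z_j-a^{q^j}),\qquad 0\le j\le 2t-1.$$
By Eq. (\ref{level}), if $(a,b)$ has colour $i$, then $(b,b^q,\ldots,b^{q^{2t-1}})\in H(a,\omega_i)$.

\begin{lemma}\label{plane}
Let $\sigma$ generate $\mathrm{Gal}(F/\ef_q)$. Let $P\in\overline F[y_0,y_1]$ be non-zero and of degree at most $2t$ in each variable. Then $P(a,a^\sigma)=0$ for at most $(4t)^{2t-1}q+2t$ elements $a\in F$.
\end{lemma}
\begin{proof}
The factors of $P$ of the form $y_0-\alpha$ account for at most $2t$ elements $a$. After removing them, we may assume that $P(\alpha,y_1)$ is a non-zero polynomial for every $\alpha\in\overline F$. Extend $\sigma$ to $\overline F$, and let $V\subset\overline F^{2t}$ be defined by
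$$P^{\sigma^j}(y_j,y_{j+1})=0,\qquad 0\le j\le2t-2.$$
Each value of $y_0$ extends to finitely many points of $V$, so $\dim V\le1$. By Result \ref{bezout}, the degrees of the components of $V$ sum to at most $(4t)^{2t-1}$.

If $P(a,a^\sigma)=0$, then $(a,a^\sigma,\ldots,a^{\sigma^{2t-1}})\in V$. Since the $\sigma^j$ are distinct, they are linearly independent. Hence a linear change of coordinates takes the set of all points $(a^{\sigma^j})_j$, $a\in F$, to $\ef_q^{2t}$. An irreducible curve of degree $e$ contains at most $eq$ points of $\ef_q^{2t}$, because some coordinate is non-constant on it and takes each value at most $e$ times. The bound follows.
\end{proof}

\begin{lemma}\label{curve}
Let $V\subseteq\overline F^{2t}$ be an irreducible variety of positive dimension. Then there are at most $(4t)^{2t}q$ elements $a\in F$ such that $V\subseteq H(a,\omega)$ for some $\omega\neq0$.
\end{lemma}
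\begin{proof}
Since $V$ contains an irreducible curve, we may assume that $V$ is a curve. We regard the $z_j$ as elements of its function field. There are at most $2t$ elements $a$ for which some $z_j-a^{q^j}$ is the zero function. Let $X$ be the set of the other elements in question. We may assume that $|X|>2t$.

For $a\in X$, let $Z_j(a)$ be the zero divisor of $z_j-a^{q^j}$, and let $Q_j$ be its pole divisor, which does not depend on $a$. For fixed $j$, the divisors $Z_j(a)$ have pairwise disjoint supports. The equation of $H(a,\omega)$ gives
$$\sum_j(-1)^jZ_j(a)=\sum_j(-1)^jQ_j\qquad(a\in X).$$
A given place occurs on the left for at most $2t$ elements $a$. Since $|X|>2t$, it cannot occur on the right. Thus both sides are zero.

Choose $r$ such that $e=\deg Q_r$ is maximal. Then $e>0$, and $Z_r(a)\le\sum_{j-r\ \mathrm{odd}}Z_j(a)$ for all $a\in X$. Therefore $X$ is the union of the $t$ sets
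$$X_j=\{a\in X\mid \deg\min(Z_r(a),Z_j(a))\ge e/t\},\qquad j-r\mbox{ odd}.$$

Suppose that $|X_j|>4t^2$, and choose $4t^2+1$ elements $a\in X_j$. Since $(2t+1)^2>4t^2+1$, some non-zero polynomial $P$ of degree at most $2t$ in each variable vanishes at the corresponding points $(a^{q^r},a^{q^j})$. The pole divisor of $P(z_r,z_j)$ has degree at most $4te$. If this function were non-zero, its zero divisor would be at least $\min(Z_r(a),Z_j(a))$ for each chosen $a$, and so would have degree at least $(4t^2+1)e/t>4te$. Hence $P(z_r,z_j)=0$.

For any $a\in X_j$, evaluation at a common place of $Z_r(a)$ and $Z_j(a)$ now gives $P(a^{q^r},a^{q^j})=0$. As $j-r$ is odd and $2t$ is a power of $2$, the $(j-r)$-th power of the Frobenius map generates $\mathrm{Gal}(F/\ef_q)$. By Lemma \ref{plane}, $|X_j|\le(4t)^{2t-1}q+2t$. This bound also holds when $|X_j|\le4t^2$. The total number of elements is therefore at most $2t+t((4t)^{2t-1}q+2t)\le(4t)^{2t}q$.
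\end{proof}

\begin{lemma}\label{sparse}
Let $0<\rho\le1$, and let $X,Y\subseteq F$ have size at least $q(4t/\rho)^{2t+1}$. Assign a colour $i(a)$ to each $a\in X$. Then at most $\rho|X||Y|$ pairs $(a,b)\in X\times Y$ have colour $i(a)$.
\end{lemma}
\begin{proof}
Put $H_a=H(a,\omega_{i(a)})$. Call a point of $\overline F^{2t}$ \textit{rich} if it lies on $H_a$ for at least $\rho|X|/2$ elements $a\in X$. We claim that an irreducible variety $V$ of dimension $r$ contains at most $(4t/\rho)^r\deg V$ rich points.

This is clear for $r=0$. If $r>0$, then by Lemma \ref{curve} we have $V\subseteq H_a$ for at most $(4t)^{2t}q\le\rho|X|/4$ elements $a$. So each rich point of $V$ lies on $H_a$ for at least $\rho|X|/4$ elements $a$ with $V\not\subseteq H_a$. For each such $a$, Result \ref{bezout} and induction show that $V\cap H_a$ contains at most $t(4t/\rho)^{r-1}\deg V$ rich points. The claim follows by double counting.

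Taking $V=\overline F^{2t}$, we see that there are at most $(4t/\rho)^{2t}\le\rho|Y|/2$ rich points. The elements $b\in Y$ for which $(b^{q^j})_j$ is rich thus contribute at most $\rho|X||Y|/2$ pairs. The other elements contribute at most $\rho|X|/2$ pairs each.
\end{proof}

Now we prove the first result of this section.

\begin{theorem}\label{disc}
Let $\eps$ satisfy Condition R, and let $0<\delta\le1$. If $X,Y\subseteq F$ have size at least $q\,(2^{14}tL^2\delta^{-4})^{2t+1}$, then
$$|S(X,Y)|\le\delta|X||Y|.$$
\end{theorem}
\begin{proof}
Put $\rho=2^{-12}\delta^4L^{-2}$ and $m=\lceil\rho^{-1/2}\rceil$. Then Lemma \ref{sparse} applies to $X$ and $Y$, in either order. Choose $a_1,\ldots,a_m\in X$ and $b_1,\ldots,b_m\in Y$ independently and uniformly, and let $w$ be the frequency vector of this sample.

Let $(j,k)\ne(j',k')$. We claim that $(a_j,b_k)$ and $(a_{j'},b_{k'})$ have the same colour with probability at most $\rho$. By symmetry we may assume that $k\ne k'$. Fix all terms of the sample except $a_{j'}$ and $b_{k'}$. The colour of $(a_j,b_k)$, if it has one, is then a function of $a_{j'}$ alone, so the claim follows from Lemma \ref{sparse}.

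Hence $\mathbb{E}\|w\|^2\le\rho+m^{-2}\le2\rho$. By Condition R,
$$\frac{|S(X,Y)|}{|X||Y|}=|\mathbb{E}\langle\eps,w\rangle|\le4\sqrt{mL}\;\mathbb{E}\|w\|\le8\rho^{1/4}L^{1/2}=\delta.\qedhere$$
\end{proof}

\begin{theorem}\label{ramsey}
Let $\eps$ satisfy Condition R. Then the clique number and the coclique number of $\Gamma_\eps$ both lie between $q$ and $q\,(2^{18}tL^2)^{2t+1}$. In particular:

$(1)$ for fixed $t$ and $q\rightarrow\infty$, both numbers are $v^{1/(2t)+o(1)}$;

$(2)$ for every odd prime $p$, there are conference graphs of infinitely many orders $v$, all powers of $p$, in which both numbers are at most $\exp(O(\sqrt{\log v\log\log v}))$.
\end{theorem}
\begin{proof}
All pairs of distinct elements of $\gamma^i\ef_q$ have colour $i$. As $\eps$ takes both signs, this gives the lower bound. If $X$ is a clique or a coclique with $|X|\ge3$, then $|S(X,X)|=|X|(|X|-1)>|X|^2/2$. The upper bound follows from Theorem \ref{disc} with $\delta=1/2$, and (1) is immediate.

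For (2), take $t=2^j$ and $q=p^{jt}$. By Lemma \ref{random}, some $\eps$ satisfies Condition R. We have $L=2jt^2\log p$, so the logarithm of the upper bound is $O(jt)=O(\sqrt{L\log L})$.
\end{proof}

\begin{remark}
With $C$ as in Eq. (\ref{conf}), the matrix $\left(\begin{smallmatrix}C+I&C-I\\C-I&-C-I\end{smallmatrix}\right)$ is a Hadamard matrix of order $h=2v+2$. A constant $r\times r$ submatrix gives sets $X,Y$ of size at least $r/2-1$ such that $S$ is constant on the off-diagonal pairs of $X\times Y$. By Theorem \ref{disc}, there are thus infinitely many Hadamard matrices whose constant square submatrices all have order $\exp(O(\sqrt{\log h\log\log h}))$.
\end{remark}

To treat the restricted isometry property, we show two lemmas first. Part (2) of the next lemma is the place where the negative Latin square type is used.

\begin{lemma}\label{spectral}
Let $x,y\in\mathbb{R}^F$.

$(1)$ We have $\sum_i|x^TB_iy|\le2n\|x\|\|y\|$.

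$(2)$ If $K\ge n$ and $X\subseteq F$ has size at most $K$, then
$$\sum_{a\in X}\sum_i(B_iy)(a)^2\le\frac{4nK}d\|y\|^2.$$
\end{lemma}
\begin{proof}
(1) By Eq. (\ref{Bi}), the sum is at most $n|x^TEy|+n\sum_i\|E_ix\|\|E_iy\|\le2n\|x\|\|y\|$.

(2) For a matrix $G$, let $G[X]$ be its principal submatrix on $X$. By Eq. (\ref{Bi}),
$$A_i[X]+nE_i[X]=\frac1d(J-I+nE)[X],$$
and the eigenvalues of the right side are at most $(K+n)/d\le2K/d$. Since $E_i[X]$ is positive semidefinite, the largest eigenvalue of $A_i[X]$ is at most $2K/d$. The entries of $A_i[X]$ are non-negative, so its least eigenvalue is at least $-2K/d$ by the Perron--Frobenius theorem. Using the displayed equation again, we see that the eigenvalues of $E_i[X]$ are at most $4K/(nd)$. As $E_i$ is an orthogonal projection, it follows that
$$\sum_{a\in X}(E_iy)(a)^2\le\frac{4K}{nd}\|E_iy\|^2.$$
Finally, the vector $((B_iy)(a))_i$ is obtained from $(-n(E_iy)(a))_i$ by subtracting its mean. So $\sum_i(B_iy)(a)^2\le n^2\sum_i(E_iy)(a)^2$, and the result follows from $\sum_i\|E_iy\|^2\le\|y\|^2$.
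\end{proof}

The following reduction to sets is essentially due to \cite{bdfkk}; see also \cite{road}. We include the short proof.

\begin{lemma}\label{flat}
Let $K\ge1$. Suppose that $|S(X,Y)|\le\beta\sqrt{|X||Y|}$ for all disjoint $X,Y\subseteq F$ of size at most $K$. Then $|x^TSx|\le4\beta(1+\log K)\|x\|^2$ for every $x$ with at most $K$ non-zero entries.
\end{lemma}
\begin{proof}
Let $y$ be a non-negative vector with non-zero entries $y_1\ge\cdots\ge y_k$, where $k\le K$. Then $y=\int_0^\infty\one_{\{y>u\}}\,du$, and
$$\int_0^\infty|\{y>u\}|^{1/2}du=\sum_{j=1}^ky_j(\sqrt j-\sqrt{j-1})\le(1+\log K)^{1/2}\|y\|.$$
Write $x=x'+x''$ by assigning each coordinate to one of the two parts, independently and uniformly. Splitting $x'$ and $x''$ into positive and negative parts, we get
$$|x'^TSx''|\le2\beta(1+\log K)\|x'\|\|x''\|\le\beta(1+\log K)\|x\|^2.$$
Since $S$ has zero diagonal, $x^TSx=4\,\mathbb{E}(x'^TSx'')$.
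\end{proof}

\begin{proposition}\label{main}
Let $t=2$, let $q$ be sufficiently large, and let $\eps$ satisfy Condition R. Let $0<\theta\le L^{-2}$, and put $\kappa=\theta^4L^{-2}$ and $K=\kappa n\sqrt d$. If $K\ge n$, then
$$|S(X,Y)|\le16L\theta n\sqrt{|X||Y|}$$
for all disjoint $X,Y\subseteq F$ of size at most $K$.
\end{proposition}
\begin{proof}
Put $s=\sqrt{|X||Y|}$. Since $|S(X,Y)|\le s^2$, we may assume that $s>\theta n$. Define
$$R=\frac ns,\qquad \eta=\frac{32K}{\theta ds}=\frac{32\kappa R}{\theta\sqrt d}.$$
From $\theta n<s\le K$ we obtain
\begin{equation}\label{ranges}
\frac1{\kappa\sqrt d}\le R<\frac1\theta,\qquad \frac2d\le\eta\le1,\qquad \eta\le\frac{32\kappa^2R^2}\theta.
\end{equation}
Let $\pi_i$ be the proportion of pairs in $X\times Y$ with colour $i$, and put $g_i=\pi_i-1/d$. As $X$ and $Y$ are disjoint, $g_i=s^{-2}\one_X^TB_i\one_Y$. Hence $\|g\|_1\le2R$ by Lemma \ref{spectral}(1), and $S(X,Y)=s^2\langle\eps,g\rangle$. We have to show that $|\langle\eps,g\rangle|\le16L\theta R$.

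\medskip
\textit{Step 1: heavy pairs.} For $a\in X$, let $\pi_i(a)$ be the proportion of $b\in Y$ such that $(a,b)$ has colour $i$. Define $\pi_i(b)$ for $b\in Y$ in the same way. Call a pair $(a,b)$ of colour $i$ \textit{heavy} if $\pi_i(a)>\eta$ or $\pi_i(b)>\eta$, and \textit{light} otherwise.

By Lemma \ref{spectral}(2) with $y=\one_Y$,
$$\frac1{|X|}\sum_{a\in X}\sum_i\Bigl(\pi_i(a)-\frac1d\Bigr)^2\le\frac{4nK}{ds^2}.$$
If $\pi_i(a)>\eta\ge2/d$, then $\pi_i(a)\le\frac4\eta(\pi_i(a)-\frac1d)^2$. So the proportion of pairs which are heavy because of $a$ is at most $16nK/(\eta ds^2)=\theta R/2$. The same holds for $b$. Write $\pi_i=\ell_i+h_i$, where $\ell_i$ and $h_i$ are the contributions of the light and the heavy pairs. Then
\begin{equation}\label{heavy}
\ell_i\le\eta,\qquad \|h\|_1\le\theta R,\qquad |g_i|\le\eta+h_i.
\end{equation}

\medskip
\textit{Step 2: layers.} Let $\mathcal T$ be the set of integral powers of $2$ in the interval $(\theta R/(2d),\eta]$. By Eq. (\ref{ranges}), $\mathcal T$ is a non-empty subset of $[1/v,1]$. The ratio of the endpoints of the interval is at most $\sqrt d$, so $|\mathcal T|\le L$. The least element $\tau_0$ of $\mathcal T$ is at most $\theta R/d$, and the greatest element $\tau_1$ exceeds $\eta/2$. Since $\sum_{\tau\in\mathcal T}\varphi_\tau(u)=[u]_{2\tau_1}-[u]_{\tau_0}$, Eq. (\ref{heavy}) gives
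$$\Bigl\|g-\sum_{\tau\in\mathcal T}\varphi_\tau(g)\Bigr\|_1\le\|h\|_1+d\tau_0\le2\theta R.$$
It therefore suffices to prove that
\begin{equation}\label{layer}
|\langle\eps,\varphi_\tau(g)\rangle|\le14\theta R\qquad\mbox{for each }\tau\in\mathcal T.
\end{equation}

\medskip
\textit{Step 3: a sample for one layer.} Fix $\tau\in\mathcal T$, and put
$$\xi=\theta\tau\le\eta,\qquad m=\Bigl\lceil\frac{60L\eta^2}{\xi^2}+\frac{7L\sqrt\eta}\xi\Bigr\rceil,\qquad \Delta=\max\{6\eta m,4L\}.$$
Choose $a_1,\ldots,a_m\in X$ and $b_1,\ldots,b_m\in Y$ independently and uniformly. Let $\psi_i(a,b)=1$ if $(a,b)$ is a light pair of colour $i$, and $\psi_i(a,b)=0$ otherwise. The frequency vector of the sample is $w=\ell'+h'$, where $\ell_i'=m^{-2}\sum_{j,k}\psi_i(a_j,b_k)$ and $h'$ counts the heavy pairs.

We first choose the $a_j$. Let
$$U_i=\frac1m\sum_j\frac1{|Y|}\sum_{b\in Y}\psi_i(a_j,b).$$
This is an average of independent variables in $[0,\eta]$ with mean $\ell_i$. By Result \ref{tails}(2), $|U_i-\ell_i|>\xi/2$ with probability at most $2/v$. For each $b\in Y$, the sum $\sum_j\psi_i(a_j,b)$ is binomial with mean at most $\eta m$. By Result \ref{tails}(3), it exceeds $\Delta$ with probability at most $2^{-4L}\le v^{-2}$.

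Fix $a_j$'s for which none of these events occurs. Then $\ell_i'$ is the average over $k$ of the independent variables $m^{-1}\sum_j\psi_i(a_j,b_k)$. They lie in $[0,\Delta/m]$ and have mean $U_i\le\eta$, so their variance is at most $\eta\Delta/m$. By Result \ref{tails}(2) and the choice of $m$,
$$\Pr(|\ell_i'-U_i|>\xi/2)\le2\exp\Bigl(-\frac{m^2\xi^2}{10\eta\Delta}\Bigr)\le\frac2v.$$
The total probability of the exceptional events is at most $5d/v<1/2$. By Markov's inequality, $\|h'\|_1\le2\theta R$ with probability at least $1/2$. Hence there is a sample of length $m$ with
\begin{equation}\label{approx}
\overline w=g+(\ell'-\ell)+(h'-h),\qquad\|\ell'-\ell\|_\infty\le\theta\tau,\qquad\|h'-h\|_1\le3\theta R.
\end{equation}

\medskip
\textit{Step 4: applying Condition R.} Adding $\ell_i'-\ell_i$ to $g_i$ changes $\varphi_\tau(g_i)$ by at most $\theta\tau$, and does not change it unless $|g_i|>\tau/2$. Since $\|g\|_1\le2R$, there are at most $4R/\tau$ such indices $i$. By Eq. (\ref{approx}),
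\begin{equation}\label{close}
\|\varphi_\tau(\overline w)-\varphi_\tau(g)\|_1\le4\theta R+3\theta R=7\theta R.
\end{equation}
In particular $\|\varphi_\tau(\overline w)\|_1\le3R$, and so $\|\varphi_\tau(\overline w)\|^2\le3\tau R$.

Next, using $\tau>\theta R/(2d)$ for the first term and Eq. (\ref{ranges}) for the second, we have
$$\tau mL\le\frac{61L^2\eta^2}{\theta^2\tau}+\frac{7L^2\sqrt\eta}\theta
\le L^2R\Bigl(\frac{61\cdot2^{11}\kappa^2}{\theta^5}+\frac{42\kappa}{\theta^{3/2}}\Bigr)
=\theta^2R\Bigl(\frac{61\cdot2^{11}\theta}{L^2}+42\sqrt\theta\Bigr).$$
This is at most $\theta^2R$ for large $q$. Now Condition R gives
$$|\langle\eps,\varphi_\tau(\overline w)\rangle|\le4\sqrt{3\tau mLR}\le7\theta R.$$
Together with Eq. (\ref{close}), this proves Eq. (\ref{layer}).
\end{proof}

Now we prove the main result on frames.

\begin{theorem}\label{rip}
Let $q$ be a sufficiently large odd prime power, $t=2$ and $v=q^4$. With probability at least $1-4/v$, the $\frac{v+1}2\times(v+1)$ real ETF of $\Gamma_\eps$ has the $(K,\delta)$-RIP whenever $v^{-1/40}\le\delta<1$ and
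$$K\le10^{-8}\,\delta^4\,\frac{v^{5/8}}{(\log v)^{10}}.$$
\end{theorem}
\begin{proof}
By Lemma \ref{random}, we may assume that $\eps$ satisfies Condition R. Put $\theta=\delta/(100L^2)$. It suffices to treat $K=\theta^4L^{-2}n\sqrt d$, which is at least the stated bound because $n\sqrt d\ge v^{5/8}$. For large $q$ we have $K\ge n$ and $1+\log K\le L$. By Proposition \ref{main} and Lemma \ref{flat},
$$|y^TSy|\le64L^2\theta n\|y\|^2$$
for every $y\in\mathbb{R}^F$ with at most $K$ non-zero entries.

Let $x=(x_\infty,y)\in\mathbb{R}^{v+1}$ have at most $K$ non-zero entries. By Eqs. (\ref{conf}) and (\ref{gram}),
$$\bigl|\,\|\Phi x\|^2-\|x\|^2\bigr|=\frac{|y^TSy+2x_\infty\one^Ty|}n\le\Bigl(64L^2\theta+\frac{\sqrt K}n\Bigr)\|x\|^2.$$
Since $\sqrt K/n\le\theta^2$, the right side is at most $\delta\|x\|^2$.
\end{proof}

\begin{remark}
(1) For these frames the exponent $5/8$ cannot be raised beyond $3/4$. Indeed, let $X$ be an $\ef_q$-hyperplane of $\ef_{q^4}$. The Fourier transform of $\one_X$ is constant on an $\ef_q$-line and vanishes elsewhere, and the non-zero elements of this line lie in one $D_i$. Hence $|S(X,X)|=n(1-1/q)|X|$, where $|X|=v^{3/4}$.

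(2) For odd $t$, the sets (\ref{level}) are of Latin square type, and each contains a multiple of $\ef_{q^t}^*$. Every union of half of them then has a clique $X$ of size $\sqrt v$, and $S(X,X)=(n-1)|X|$. Thus the conclusions of Theorems \ref{ramsey} and \ref{rip} depend on the negative type.
\end{remark}

\section{Newness}

In this section, we compare our results with the known ones. The graphs $\Gamma_\eps$ themselves are not new. They are among the graphs of Brouwer, Wilson and Xiang \cite{bwx}. The closest earlier work on their cliques is that of Asgarli and Yip \cite{ay}. They show that most pseudo-Paley graphs built from semiprimitive cyclotomic classes have no clique of size $\sqrt v$ with a subspace structure, and they suggest that the bound $\sqrt v$ can be improved. Theorem \ref{ramsey} determines the correct exponent for our random unions when $t$ is fixed. To the best of our knowledge, no infinite family of SRGs was previously known in which both the clique number and the coclique number are $O(v^{1/2-c})$ for some $c>0$.

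The two tables below summarize the comparison. In the second table, $\delta$ is fixed and $M$ is the number of rows.

\begin{center}
Table 1: Cliques and cocliques in conference graphs on $v$ vertices\\[1ex]
\begin{tabular}{l|l|l}\hline
Graphs & Upper bound & Note\\ \hline\hline
all conference graphs & $\sqrt v$ & eigenvalue bound\\ \hline
Paley, $v$ prime & $(1+o(1))\sqrt{v/2}$ & \cite{hp}\\ \hline
$\Gamma_\eps$, $t$ fixed & $v^{1/(2t)+o(1)}$ (sharp) & Theorem \ref{ramsey}\\ \hline
$\Gamma_\eps$, $t$ growing & $\exp(O(\sqrt{\log v\log\log v}))$ & Theorem \ref{ramsey}\\ \hline
\end{tabular}
\end{center}

\begin{center}
Table 2: Sparsity in the restricted isometry property\\[1ex]
\begin{tabular}{l|c|l|l}\hline
Matrices & ETF & Sparsity & Note\\ \hline\hline
all ETFs & yes & $\delta M^{1/2}$ & Gershgorin\\ \hline
Steiner, Kirkman & yes & $O(M^{1/2})$ at best & \cite{steiner,kirkman}\\ \hline
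Paley & yes & $M^{1/2+c}$, conditional & \cite{conditional}\\ \hline
chirps & no & $M^{1/2+c}$, $c$ very small & \cite{bdfkk}\\ \hline
ETF of $\Gamma_\eps$, $t=2$ & yes & $M^{5/8-o(1)}$ & Theorem \ref{rip}\\ \hline
\end{tabular}
\end{center}

Several of our tools have earlier sources. Testing a large set through a small subset with many distinct colours is used for random Cayley graphs and Latin square graphs in \cite{ao,cm}. Treating the conjugates in a norm as independent variables comes from the norm graphs of Koll\'ar, R\'onyai and Szab\'o \cite{krs}. The induction in Lemma \ref{sparse} is of a kind familiar in incidence geometry; compare \cite{mst}. The sign of the Fourier transform of an elliptic cone is exploited in restriction theory by Koh, Lee and Pham \cite{klp}. The sampling in Proposition \ref{main} is a bilinear form of Maurey's empirical method, which was applied to the RIP in \cite{rv}, and the division into layers follows the approach of \cite{hr}.

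\begin{remark}
Our results are existence results, and they say nothing about the Paley graphs of prime order. The frames of Theorem \ref{rip} need only $(q+1)/2=O(N^{1/4})$ random bits, but we do not know an explicit family of sign vectors satisfying Condition R. We also do not know whether there are SRGs with polylogarithmic cliques and cocliques, or ETFs with $N\ge2M$ which have the RIP for sparsity $M^{1-o(1)}$.
\end{remark}

\end{document}
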